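\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathbf F}
\newcommand{\dF}{\dot{\mathbf F}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Limit formulae for Hardy--Sobolev spaces]{Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae for Hardy--Sobolev spaces via fractional differences}
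\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limits of the normalized Butzer seminorms of non-integer order $t$ are computed exactly in the whole range $0<p<\infty$, $t>(\frac1p-1)_+$, in which fractional differences act on $L^p(\R^n)$. This extends the formulae of Dom\'inguez and Milman, which require $p>1$. For $p\le1$ the upper limit recovers the Hardy space norm of $(-\Delta)^{t/2}f$ precisely when $p>\frac n{n+t}$, and we identify it in the remaining range as well. The proof shows that moduli of smoothness of non-integer order are equivalent to $K$-functionals even for $p<1$, which is false for integer orders. We also determine the $\Gamma$-limit, and prove that it agrees with the pointwise limit if and only if $p\ge1$.
\end{abstract}
\maketitle

\section{Preamble}

\subsection{The limit formulae for Butzer seminorms}
Two classical theorems describe the integral $\iint|f(x)-f(y)|^p|x-y|^{-n-sp}\,dx\,dy$ at the ends of the interval $0<s<1$. Multiplied by $1-s$, it tends to a multiple of $\|\nabla f\|_p^p$ as $s\to1^-$ (Bourgain--Brezis--Mironescu \cite{BBM}). Multiplied by $s$, it tends to a multiple of $\|f\|_p^p$ as $s\to0^+$ (Maz'ya--Shaposhnikova \cite{MS}).

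Brazke, Schikorra and Yung \cite{BSY} asked for a version with $(-\Delta)^{t/2}$ in place of the gradient. Dom\'inguez and Milman \cite{DM} found one, using the fractional differences and the \emph{Butzer seminorms}
\[
\Delta_h^tf(x)=\sum_{\nu=0}^\infty(-1)^\nu\binom t\nu f(x+(t-\nu)h),\qquad
\|f\|^p_{\dot W^{s,p},t}=\int_{\R^n}\frac{\|\Delta_h^tf\|_p^p}{|h|^{n+sp}}\,dh ,
\]
where $0<s<t$. For $1<p<\infty$ and $f$ in the Bessel potential space $H^{t,p}$, they proved\footnote{We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants depend only on $n,p,t$ and on auxiliary parameters fixed in terms of these.}
\begin{equation}\label{DMf}
\lim_{s\to t^-}(t-s)\|f\|^p_{\dot W^{s,p},t}\approx\|(-\Delta)^{t/2}f\|_p^p,\qquad
\lim_{s\to0^+}s\|f\|^p_{\dot W^{s,p},t}\approx\|f\|_p^p .
\end{equation}
Their proof identifies the Butzer seminorms with real interpolation norms and then applies the continuity theorem of \cite{Mil}. The case $p=1$ is explicitly left aside. In the recent paper \cite{DM2} the same authors treat $\Gamma$-convergence of Butzer seminorms, again for $1<p<\infty$, and describe a general procedure for turning equivalences into exact limits. We therefore claim no novelty for $p>1$, which is included because our proofs cover it. Our subject is the range $p\le1$.

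\subsection{Fractional differences for $p\le1$: Hardy--Sobolev spaces}
For $t\notin\N$ we have $|\binom t\nu|\approx(1+\nu)^{-1-t}$. Thus $\Delta_h^t$ is bounded on $L^p$ exactly when $t>(\frac1p-1)_+$, and this allows $p\le1$.

Integer orders suggest that little can be said there. For $t=p=1$ the limit space is $BV$ \cite{Dav}. For $t=1$ and $p<1$ the limit vanishes on step functions. Moreover, for $p<1$ the $K$-functional associated with an integer derivative is identically zero \cite{DHI}, and the same happens for a single homogeneous multiplier of any positive order \cite{KL}.

Non-integer orders behave quite differently, because $\Delta^t_{-h}$ is no longer a translate of $\pm\Delta^t_h$. On the line, the Butzer seminorm sees both one-sided derivatives
\begin{equation}\label{key}
D^t_{\pm1}f=\cos\Big(\frac{\pi t}2\Big)g\mp\sin\Big(\frac{\pi t}2\Big)Hg,\qquad g=(-\Delta)^{t/2}f,
\end{equation}
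where $H$ is the Hilbert transform. If $t\notin\N$, they control $g$ and $Hg$ separately, and hence the norm of $g$ in the Hardy space $\Ha^p$. (For another appearance of $\Ha^1$ through Riesz transforms in a limit formula, see \cite{BCCS}.) We shall prove that, for $t\notin\N$, $p>\frac n{n+t}$ and $f\in L^p(\R^n)$,
\[
\lim_{s\to t^-}(t-s)\|f\|^p_{\dot W^{s,p},t}=\frac1p\int_{\Sp}\|D_\omega^tf\|_p^p\,d\omega\approx\|(-\Delta)^{t/2}f\|^p_{\Ha^p}.
\]
The equality persists down to $p>\frac1{1+t}$, where the limit space is still of Triebel--Lizorkin type (Theorem \ref{T1}). Neither threshold can be lowered.

\subsection{$K$-functionals and the convergence theorem}
As in \cite{DM}, the main step is to compute a $K$-functional (Theorem \ref{T2}). For $p>1$ this was done by Wilmes \cite{Wil}. For $p=1$, a $K$-functional defined by $\sup_\omega\|D^t_\omega g\|_1$ appears in \cite[Property 16]{KT}. A related one-variable result, in which the differences themselves are measured in a Hardy norm, is in \cite{Kol}. Here the differences are measured only in $L^p$.

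We then extend the convergence theorem of \cite{DM} to $p\le1$ and find the $\Gamma$-limit (Theorem \ref{T3}). For $t=1$ and $p\ge1$, the $\Gamma$-limit equals the pointwise limit \cite{Pon}. For $p<1$, we show that oscillations lower the energy and the two limits differ.

Section \ref{S2} fixes notation and Section \ref{S3} states the results. The tools are developed in Section \ref{S4} and applied in Section \ref{S5}. The Appendix shows that the assumptions are sharp.

\section{Background on function spaces}\label{S2}

Functions are complex-valued and $0<p<\infty$. We put $\bar p=\min\{p,1\}$, so that $\|\cdot\|_p^{\bar p}$ is subadditive. In particular,
\begin{equation}\label{bdd}
\|\Delta_h^tf\|_p\lesssim\|f\|_p\qquad\text{if }t>(\tfrac1p-1)_+ .
\end{equation}
The \emph{spectrum} of $f$ is the support of $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. We denote by $\B_\sigma$ the space of bounded continuous functions in $L^p(\R^n)$ with spectrum in $\{|\xi|\le\sigma\}$.

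Fix a radial Schwartz function $\psi$ with $\hat\psi\ge0$, $\hat\psi=1$ on $\{|\xi|\le\frac12\}$, and spectrum in the unit ball. Let $S_j$ be convolution with $2^{jn}\psi(2^j\cdot)$, and let $L_j=S_j-S_{j-1}$. For a sequence of functions write
\[
\|(g_j)\|_{p,t}=\Big\|\Big(\sum_{j\in\Z}4^{jt}|g_j|^2\Big)^{1/2}\Big\|_p .
\]
The real Hardy space $\Ha^p$ is defined by the nontangential Poisson maximal function, and $\Ha^p=L^p$ for $p>1$. The \emph{Hardy--Sobolev space} is
\[
H^{t,p}=\{f\in L^p\cap L^{\max\{p,1\}}:(-\Delta)^{t/2}f\in\Ha^p\}.
\]

\begin{definition}
For $t>0$ and $f\in L^p$ let
\[
\|f\|_{\dF}=\inf\{\|(f-P_j)\|_{p,t}:P_j\in\B_{2^j},\ j\in\Z\}.
\]
We denote by $\F=\F^t_{p,2}(\R^n)$ the space of those $f\in L^p$ for which this is finite.\footnote{This is a version of the Triebel--Lizorkin spaces of functions, rather than distributions, studied in \cite{HN}. No result from that theory is needed here.} The associated $K$-functional is $K(v,f)=\inf_{g\in\F}(\|f-g\|_p+v\|g\|_{\dF})$.
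\end{definition}

Note that $\|\cdot\|_{\dF}^{\bar p}$ is subadditive and rotation invariant. Let $\M$ be the composition of the one-dimensional Hardy--Littlewood maximal operators in the $n$ coordinate directions. The following facts are known.

\begin{lemma}\label{known}
\begin{enumerate}[\upshape(i)]
\item \emph{(Nikol'skii, Bernstein; \cite[1.3.2, 1.4.1]{T83}.)} There is $B\ge1$ such that, for $P\in\B_\sigma$, $p\le q\le\infty$ and $|\omega|=1$,
\[
\|P\|_q\lesssim\sigma^{n(1/p-1/q)}\|P\|_p,\qquad\|\partial_\omega P\|_p\le B\sigma\|P\|_p .
\]
\item \emph{(Fefferman--Stein \cite{FS}.)} If $0<a<\bar p$, then $\|((\M|g_j|^a)^{1/a})\|_{p,t}\lesssim\|(g_j)\|_{p,t}$.
\item \emph{(\cite[5.2.3, 5.2.4]{T83}, \cite[Ch.~III]{St}.)} If $f\in L^{\max\{p,1\}}$, then $\|(-\Delta)^{t/2}f\|_{\Ha^p}\approx\|(L_jf)\|_{p,t}$. The Hilbert transform is bounded on $\Ha^p(\R)$, and $\|g\|_p\lesssim\|g\|_{\Ha^p}$ for $g\in L^2$.
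\item \emph{(Jackson; \cite[Properties 2, 6, 12]{KT}, for integer orders.)} Let $k\in\N$ and $\lambda>0$. For $f\in L^p$ and $u>0$,
\[
\inf_{P\in\B_{\lambda/u}}\|f-P\|_p^p\le C(n,p,k,\lambda)\,u^{-n}\int_{|h|\le u}\|\Delta_h^kf\|_p^p\,dh .
\]
\end{enumerate}
\end{lemma}

By (i), $\B_\sigma$ is closed in $L^p$, and every $L^p$-bounded sequence in $\B_\sigma$ has a subsequence converging locally uniformly to an element of $\B_\sigma$. By Fatou's lemma, the infimum in (iv) is then attained. We also use the discrete Hardy inequality, which gives
\begin{equation}\label{hardy}
\Big\|\Big(\sum_{l\ge j}|g_l|\Big)_j\Big\|_{p,t}\lesssim\|(g_j)\|_{p,t}.
\end{equation}

\section{Main results}\label{S3}

We call $(p,t)$ \emph{admissible} if
\[
0<p<\infty,\qquad t>(\tfrac1p-1)_+,\qquad\text{and}\qquad t\notin\N\ \text{ in case }p\le1 .
\]
For $\omega\in\Sp$, let $D^t_\omega f$ be the limit in $L^p$ of $r^{-t}\Delta^t_{r\omega}f$ as $r\to0^+$, when it exists. This is the strong Gr\"unwald--Letnikov derivative (cf.\ \cite{BW}). Put\footnote{For $n=1$, $d\omega$ is the counting measure on $\{\pm1\}$.}
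\[
\E_s(f)=(t-s)\|f\|^p_{\dot W^{s,p},t},\qquad\E(f)=\frac1p\int_{\Sp}\|D_\omega^tf\|_p^p\,d\omega ,
\]
with $\E(f)=\infty$ unless $D^t_\omega f$ exists for almost every $\omega$. Our main theorem makes no regularity assumption on $f$.

\begin{theorem}\label{T1}
Let $(p,t)$ be admissible and $f\in L^p(\R^n)$.
\begin{enumerate}[\upshape(1)]
\item With the value $\infty$ allowed,
\[
\lim_{s\to t^-}(t-s)\|f\|^p_{\dot W^{s,p},t}=\E(f)\approx\|f\|_{\dF}^p .
\]
\item If $p>\frac n{n+t}$, this limit is finite if and only if $f\in H^{t,p}$, and in that case $\E(f)\approx\|(-\Delta)^{t/2}f\|^p_{\Ha^p}$.
\item If $\|f\|_{\dot W^{s_0,p},t}<\infty$ for some $s_0\in(0,t)$, then
\[
\lim_{s\to0^+}s\|f\|^p_{\dot W^{s,p},t}=\frac{|\Sp|}p\sum_{\nu=0}^\infty\Big|\binom t\nu\Big|^p\,\|f\|_p^p .
\]
\end{enumerate}
\end{theorem}

In particular, for $p=1$ and every non-integer $t>0$, the first formula in \eqref{DMf} holds with $\Ha^1$ in place of $L^1$. The next result extends the interpolation lemma of \cite{DM}. Write $\omega_t(f,u)_p=\sup_{|h|\le u}\|\Delta_h^tf\|_p$.

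\begin{theorem}\label{T2}
Let $(p,t)$ be admissible. For $f\in L^p(\R^n)$ and $u>0$,
\begin{equation}\label{Kf}
K(u^t,f)\approx\omega_t(f,u)_p\approx\Big(u^{-n}\int_{|h|\le u}\|\Delta_h^tf\|_p^p\,dh\Big)^{1/p}.
\end{equation}
Consequently, uniformly in $s\in(0,t)$,
\begin{equation}\label{int}
\|f\|^p_{\dot W^{s,p},t}\approx\int_0^\infty u^{-sp}K(u^t,f)^p\,\frac{du}u .
\end{equation}
\end{theorem}

\begin{remark}
For $p<1$, $t\notin\N$ and $\lambda\ge1$, \eqref{Kf} gives $\omega_t(f,\lambda u)_p\lesssim\lambda^t\omega_t(f,u)_p$. The exponent in \cite[Property 2]{KT} is $t+n(\frac1p-1)$. Also, the vanishing of the directional $K$-functional for $p<1$, mentioned after \cite[Property 16]{KT}, occurs only for integer orders. There is no conflict with \cite{KL}, since the directions $\omega$ and $-\omega$ enter together.
\end{remark}

Let $\overline\E(f)=\inf\{\liminf_k\E(g_k):g_k\to f\text{ in }L^p\}$ be the lower semicontinuous envelope of $\E$.

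\begin{theorem}\label{T3}
Let $(p,t)$ be admissible and let $s_k\in(0,t)$ tend to $t$.
\begin{enumerate}[\upshape(1)]
\item If $\sup_k(\|f_k\|_p^p+\E_{s_k}(f_k))<\infty$, then $(f_k)$ is precompact in $L^p_{\rm loc}$. If moreover $f_k\to f$ in $L^p_{\rm loc}$, then $f\in\F$ and $\|f\|_{\dF}^p\lesssim\liminf_k\E_{s_k}(f_k)$.
\item $\E_{s_k}$ $\Gamma$-converges to $\overline\E$ in $L^p(\R^n)$, and $\overline\E\approx\E$.
\item $\overline\E=\E$ if and only if $p\ge1$.
\end{enumerate}
\end{theorem}

We do not have an explicit integral formula for $\overline\E$ when $p<1$.

\section{Band-limited functions and slicing: A primer}\label{S4}

\subsection{The space $\F$}
Put $\tau=\max\{p,2\}$ and $d_j(f)=\inf_{P\in\B_{2^j}}\|f-P\|_p$.

\begin{lemma}\label{basic}
\begin{enumerate}[\upshape(i)]
\item If $P\in\B_\sigma$, then $\|P\|_{\dF}\lesssim\sigma^t\|P\|_p$.
\item If $(f_k)$ is bounded in $L^p$ and $f_k\to f$ in $L^p_{\rm loc}$, then $\|f\|_{\dF}\le\liminf_k\|f_k\|_{\dF}$.
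\item For $f\in\F$ there are $P_j\in\B_{2^j}$ such that $\|f-P_j\|_{\dF}\to0$ as $j\to\infty$, and
\[
\Big(\sum_j(2^{jt}\|f-P_j\|_p)^\tau\Big)^{1/\tau}+\sup_j\|P_j\|_{\dF}\lesssim\|f\|_{\dF}.
\]
\item For $f\in L^p$ and $u>0$,
\[
\|f\|_{\dF}\le\sup_{v>0}\frac{K(v,f)}v,\qquad\sum_{2^j\le1/u}(2^{jt}d_j(f))^\tau\lesssim\Big(\frac{K(u^t,f)}{u^t}\Big)^\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $P_j=0$ if $2^j<\sigma$, and $P_j=P$ otherwise.

(ii) We may assume that $\|f_k\|_{\dF}$ has a finite limit and that $f_k\to f$ almost everywhere. Choose $P_{k,j}\in\B_{2^j}$ with $\|(f_k-P_{k,j})_j\|_{p,t}\le\|f_k\|_{\dF}+1/k$. For fixed $j$ these functions are bounded in $L^p$. Along a diagonal subsequence they converge pointwise to some $P_j\in\B_{2^j}$, and Fatou's lemma gives the claim. For a constant sequence, this argument shows that the infimum defining $\|f\|_{\dF}$ is attained.

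(iii) Take a minimizer $(P_j)$. The bound on the sum follows from Minkowski's inequality if $p\le2$, and from $\ell^2\subset\ell^p$ if $p\ge2$. Now approximate $f-P_J$ by $0$ for $j\le J$, and by $P_j-P_J$ for $j>J$. This gives
\[
\|f-P_J\|_{\dF}\lesssim\Big\|\Big(\sum_{j\ge J}4^{jt}|f-P_j|^2\Big)^{1/2}\Big\|_p .
\]
The right side is at most $\|f\|_{\dF}$, and it tends to $0$ by dominated convergence.

(iv) For the first inequality, apply (ii) to almost optimal $g$ in the definition of $K(v,f)$, as $v\to0$. For the second, use $d_j(f)\lesssim\|f-g\|_p+d_j(g)$, sum a geometric series, and apply (iii) to $g$.
\end{proof}

Let $w(x)=\prod_{i=1}^n(1+|x_i|)^{-2}$ and $w_j=2^{jn}w(2^j\cdot)$, so that $w_j*|g|\lesssim\M g$. Let $0<a\le1$. If $u$ is bounded with spectrum in $\{|\xi|\le c2^j\}$, then
\begin{equation}\label{sub}
|u(x)|^a\lesssim(w_j*|u|^a)(x).
\end{equation}
To see this, apply Nikol'skii's inequality with exponents $a$ and $\infty$ to $u\,\psi(2^j(x-\cdot))$.

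The next lemma is a homogeneous form of the classical characterization of Triebel--Lizorkin spaces by approximation \cite[2.5.3]{T83}.

\begin{lemma}\label{ident}
If $t>n(\frac1p-1)_+$, then $\F=H^{t,p}$, and on this space
\[
\|f\|_{\dF}\approx\|(f-S_jf)\|_{p,t}\approx\|(-\Delta)^{t/2}f\|_{\Ha^p}.
\]
\end{lemma}

\begin{proof}
If $f\in H^{t,p}$, then $|f-S_jf|\le\sum_{l>j}|L_lf|$ almost everywhere. By \eqref{hardy}, $\|(f-S_jf)\|_{p,t}\lesssim\|(L_jf)\|_{p,t}<\infty$. In particular $S_jf\in\B_{2^j}$, so $\|f\|_{\dF}\le\|(f-S_jf)\|_{p,t}$.

Conversely, let $f\in\F$, take a minimizer $(P_j)$, and put $u_j=P_j-P_{j-1}$. Then $\|(u_j)\|_{p,t}\lesssim\|f\|_{\dF}$. Nikol'skii's inequality and the assumption on $t$ give $\sum_{j\ge0}\|u_j\|_{\max\{p,1\}}<\infty$. Hence $P_j\to f$ in $L^{\max\{p,1\}}$, and $L_lf=\sum_{j\ge l-2}L_lu_j$.

Choose $a<\bar p$ with $\gamma:=n(\frac1a-1)<t$, and let $\kappa_l$ be the kernel of $L_l$. For $j\ge l-2$, Nikol'skii's inequality gives
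\[
|L_lu_j(x)|\le\|\kappa_l(x-\cdot)u_j\|_1\lesssim2^{j\gamma}\|\kappa_l(x-\cdot)u_j\|_a\lesssim2^{(j-l)\gamma}(\M|u_j|^a(x))^{1/a}.
\]
Since $\gamma<t$, Young's inequality for sequences and Lemma \ref{known}(ii) yield $\|(L_lf)\|_{p,t}\lesssim\|f\|_{\dF}$. Lemma \ref{known}(iii) completes the proof.
\end{proof}

\subsection{Fractional derivatives of band-limited functions}
From now on $(p,t)$ is admissible. For real $z$ we write $(iz)^t=|z|^te^{i\frac{\pi t}2\operatorname{sgn}z}$. We need an inequality of Nikol'skii--Stechkin--Boas type (cf.\ \cite[Section 2]{KT}) with an error term.

\begin{lemma}\label{NS}
There is $\varepsilon_0>0$ with the following property. For $P\in\B_\sigma$ and $\omega\in\Sp$, the derivative $D^t_\omega P$ exists and $\|D^t_\omega P\|_p\lesssim\sigma^t\|P\|_p$. If $0<r\sigma\le\varepsilon_0$, then
\[
\|r^{-t}\Delta^t_{r\omega}P-D^t_\omega P\|_p\lesssim r\sigma\|D^t_\omega P\|_p,\qquad\|\Delta^t_{r\omega}P\|_p\approx r^t\|D^t_\omega P\|_p .
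\]
If $P\in L^2$, then $\widehat{D^t_\omega P}=(i\omega\cdot\xi)^t\hat P$.
\end{lemma}

\begin{proof}
For $z=r\omega\cdot\xi\in(-2\pi,2\pi)$, the symbol of $\Delta^t_{r\omega}$ is
\[
e^{itz}(1-e^{-iz})^t=(iz)^tG(z),\qquad G(z)=e^{itz/2}\Big(\frac{2\sin(z/2)}z\Big)^t .
\]
Both $G$ and $1/G$ are holomorphic in the disc $|z|<2\pi$ and equal $1$ at the origin. In particular their Taylor coefficients are bounded. Let $\varepsilon_0=1/(4B)$ and $r\sigma\le\varepsilon_0$. By Bernstein's inequality, substituting $-ir\partial_\omega$ in the two Taylor series gives mutually inverse operators $G_r$ and $G_r^{-1}$ on $\B_{2\sigma}$, with
\[
\|G_r^{\pm1}g-g\|_p\lesssim r\sigma\|g\|_p .
\]
Put $V_r=r^{-t}G_r^{-1}\Delta^t_{r\omega}P$. If $P\in L^2$, then $\hat V_r=(i\omega\cdot\xi)^t\hat P$, so $V=V_r$ does not depend on $r$. This covers $p\le2$. If $p>2$, the same conclusion follows by continuity, because $P$ is the $L^p$-limit of $P\,\psi(\delta\,\cdot)/\psi(0)\in\B_{2\sigma}\cap L^2$ as $\delta\to0$.

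Thus $r^{-t}\Delta^t_{r\omega}P=G_rV$, which gives $D^t_\omega P=V$ and both displayed estimates. Finally, take $r=\varepsilon_0/\sigma$ and use \eqref{bdd} to bound $\|V\|_p$.
\end{proof}

The assumption $t\notin\N$ for $p\le1$ enters through the following lemma.

\begin{lemma}\label{line}
If $n=1$ and $P\in\B_\sigma$, then, uniformly in $\sigma$,
\[
\|D^t_1P\|_p+\|D^t_{-1}P\|_p\approx\|P\|_{\dF}\approx\|(P-S_jP)\|_{p,t}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{ident} applies, since $n=1$, and gives the second equivalence. Both sides of the first are continuous on $\B_{2\sigma}$, so we may assume $P\in L^2$ as above. Then $g=(-\Delta)^{t/2}P\in L^2$ and \eqref{key} holds. By Lemma \ref{ident}, it suffices to show
\[
\|D^t_1P\|_p+\|D^t_{-1}P\|_p\approx\|g\|_{\Ha^p}.
\]
The estimate $\lesssim$ follows from Lemma \ref{known}(iii). For $p>1$, the converse follows from $g=(\cos\frac{\pi t}2+\sin\frac{\pi t}2\,H)D^t_1P$.

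Let $p\le1$. The sine and the cosine in \eqref{key} are both nonzero, so
\[
\|g\|_p+\|Hg\|_p\lesssim\|D^t_1P\|_p+\|D^t_{-1}P\|_p .
\]
The functions $F_\pm=g\pm iHg\in L^2$ have spectrum in a half-line. Fix $a<p$, and let $\mathsf P_y$ be the Poisson kernel. Jensen's inequality for the analytic Hardy class \cite[Ch.~II, \S4]{Gar} gives $|\mathsf P_y*F_\pm|^a\le\mathsf P_y*|F_\pm|^a$. Hence the nontangential maximal function of $F_\pm$ is at most $C(\M|F_\pm|^a)^{1/a}$. Since $2g=F_++F_-$ and $p/a>1$, we obtain $\|g\|_{\Ha^p}\lesssim\|g\|_p+\|Hg\|_p$.
\end{proof}

\subsection{From lines to $\R^n$}
We need a Fubini property for $\F$. For the usual Triebel--Lizorkin spaces it is due to Strichartz \cite{Str} and Triebel \cite[Theorem 4.4]{T01}, and requires $t>n(\frac1p-1)_+$. To avoid this restriction we use sampling operators averaged over a shift, an idea of Runovskii \cite{Run}, and choose the shift separately near each lattice point.

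\begin{lemma}\label{glue}
Let $0<a\le1$, and let $f,g_1,\dots,g_n$ be bounded continuous functions on $\R^n$. Suppose that $g_i$, as a function of $x_i$, has spectrum in $[-1,1]$. Then there is a bounded continuous $Q$ with spectrum in $[-4,4]^n$ such that
\[
w*|f-Q|^a\lesssim U:=\sum_{i=1}^nw*|f-g_i|^a .
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\varphi$ on $\R$ with spectrum in $[-2,2]$ and $\hat\varphi=1$ on $[-\frac32,\frac32]$. If $g$ is bounded with spectrum in $[-1,1]$, then $g\,\varphi(x-\cdot)$ has spectrum in $[-3,3]$. Poisson summation therefore gives
\[
\sum_{m\in\Z}g(m+\zeta)\varphi(x-m-\zeta)=g(x)\qquad(x,\zeta\in\R).
\]
For $z\in[0,1]^n$, let $T^i_z$ be the operator on the left, acting in the variable $x_i$ with $\zeta=z_i$. Put $T_z=T^1_z\cdots T^n_z$. The functions $T_zf$ are uniformly bounded and have spectrum in $[-2,2]^n$. Since $T^i_zg_i=g_i$,
\[
f-T_zf=\sum_{i=1}^nT^1_z\cdots T^{i-1}_z(I-T^i_z)(f-g_i).
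\]
For a bounded continuous $b$ and $1\le l\le n$, subadditivity of $|\cdot|^a$ gives
\[
\int_{[0,1]^n}|T^1_z\cdots T^l_zb(x)|^a\,dz\le\int_{\R^l}|b(y,x_{l+1},\dots,x_n)|^a\prod_{i=1}^l|\varphi(x_i-y_i)|^a\,dy .
\]
Convolve with $w$, and use $|\varphi|^a*(1+|\cdot|)^{-2}\lesssim(1+|\cdot|)^{-2}$. We obtain $\int_{[0,1]^n}w*|f-T_zf|^a\,dz\lesssim U$. So for each $m\in\Z^n$ there is $z_m$ with
\[
(w*|f-T_{z_m}f|^a)(m)\lesssim U(m).
\]
Let $\Phi(x)=\prod_i\varphi(x_i)$, so that $\sum_m\Phi(\cdot-m)=1$, and define
\[
Q=\sum_{m\in\Z^n}\Phi(\cdot-m)\,T_{z_m}f .
\]
This function is bounded and continuous, with spectrum in $[-4,4]^n$. We have $w(x-y)\le w(x-m)/w(y-m)$ and $|\Phi|^a\lesssim w^2$. Hence
\begin{align*}
(w*|f-Q|^a)(x)&\le\sum_m\int w(x-y)|\Phi(y-m)|^a|f-T_{z_m}f|^a(y)\,dy\\
&\lesssim\sum_mw(x-m)U(m)\lesssim U(x).
\end{align*}
The last step uses $\sum_mw(x-m)w(m-y)\lesssim w(x-y)$.
\end{proof}

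\begin{proposition}\label{fubini}
For $P\in\B_\sigma$, uniformly in $\sigma$,
\[
\sup_{\omega\in\Sp}\|D^t_\omega P\|_p^p\lesssim\|P\|_{\dF}^p\lesssim\E(P).
\]
\end{proposition}

\begin{proof}
Fix $\omega$. On almost every line parallel to $\omega$, an element of $\B_\sigma(\R^n)$ restricts to an element of $\B_\sigma(\R)$. On almost every such line, $D^t_{\pm\omega}P$ restricts to the one-dimensional derivative $D^t_{\pm1}$, as one sees by letting $r\to0$ along a suitable sequence. Restrict a minimizer $(P_j)$ for $\|P\|_{\dF}$ to these lines, apply Lemma \ref{line}, and integrate over $\omega^\perp$. This gives the first inequality.

For the second, fix $a<\bar p$, and let $S^i_j$ be the one-dimensional operator $S_j$ acting in $x_i$. After rescaling, Lemma \ref{glue} provides bounded functions $Q_j$, with spectrum in $\{|\xi|\le4\sqrt n\,2^j\}$, such that
\[
w_j*|P-Q_j|^a\lesssim U_j:=\sum_i\M|P-S^i_jP|^a .
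\]
For $2^j\ge\sigma$ we take $Q_j=P$. By \eqref{sub} and $w_j\approx w_{j+1}$, we have $|Q_{j+1}-Q_j|^a\lesssim U_j+U_{j+1}$. Also $P-Q_j=\sum_{l\ge j}(Q_{l+1}-Q_l)$. Applying \eqref{hardy}, Lemma \ref{known}(ii), and then Lemma \ref{line} on lines, we find
\[
\|(P-Q_j)\|_{p,t}^p\lesssim\sum_i\|(P-S^i_jP)_j\|_{p,t}^p\lesssim\sum_i\big(\|D^t_{e_i}P\|_p^p+\|D^t_{-e_i}P\|_p^p\big).
\]
In particular $Q_j\in L^p$. After a fixed shift of the index $j$, the right side therefore bounds $\|P\|_{\dF}^p$. By rotation invariance the same bound holds for every orthonormal basis, and we average over the orthogonal group.
\end{proof}

\section{Proofs of the main results}\label{S5}

\subsection{Proof of Theorem \ref{T2}}
Write $\Omega(u,f)=u^{-n}\int_{|h|\le u}\|\Delta_h^tf\|_p^p\,dh$. Let $g\in\F$, and take $P_j$ from Lemma \ref{basic}(iii). Given $h\ne0$, choose $j$ with $\varepsilon_0/2<2^j|h|\le\varepsilon_0$. By \eqref{bdd}, Lemma \ref{NS} and Proposition \ref{fubini},
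\begin{equation}\label{upper}
\|\Delta_h^tg\|_p\lesssim\|g-P_j\|_p+|h|^t\|D^t_{h/|h|}P_j\|_p\lesssim|h|^t\|g\|_{\dF}.
\end{equation}
Together with \eqref{bdd}, this gives $\Omega(u,f)^{1/p}\lesssim\omega_t(f,u)_p\lesssim K(u^t,f)$.

For the converse we follow the realization method of \cite{DHI}. Fix an integer $k>t+(\frac1p-1)_+$. By Vandermonde's identity $\Delta_h^k=\Delta_h^{k-t}\Delta_h^t$, so \eqref{bdd} gives $\|\Delta_h^kf\|_p\lesssim\|\Delta_h^tf\|_p$. By Lemma \ref{known}(iv), there is $P\in\B_{\varepsilon_0/u}$ with $\|f-P\|_p^p\lesssim\Omega(u,f)$. Proposition \ref{fubini} and Lemma \ref{NS} yield
\[
u^{tp}\|P\|_{\dF}^p\lesssim u^{tp}\E(P)\approx\Omega(u,P)\lesssim\Omega(u,f)+\|f-P\|_p^p\lesssim\Omega(u,f).
\]
This proves \eqref{Kf}. Formula \eqref{int} follows from the identity
\[
(n+sp)\int_0^\infty u^{-sp}\,\Omega(u,f)\,\frac{du}u=\|f\|^p_{\dot W^{s,p},t}.\qed
\]

Since $K(v,f)/v$ is nonincreasing, restricting the integral in \eqref{int} to $(0,u)$ gives
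\begin{equation}\label{weak}
K(u^t,f)^p\lesssim u^{sp}\,\E_s(f),\qquad u>0,\quad0<s<t .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
With $\epsilon=(t-s)p$ and $d\mu_s=\epsilon r^{\epsilon-1}dr$, polar coordinates give
\begin{equation}\label{polar}
\E_s(f)=\int_0^\infty e(r,f)\,d\mu_s(r),\qquad e(r,f)=\frac1{p\,r^{tp}}\int_{\Sp}\|\Delta^t_{r\omega}f\|_p^p\,d\omega .
\end{equation}
Note that $\mu_s((0,r))=r^\epsilon$.

(1) Suppose first that $f\in\F$, and take $P_j$ from Lemma \ref{basic}(iii). By \eqref{upper}, $r^{-t}\Delta^t_{r\omega}(f-P_j)\to0$ in $L^p$ as $j\to\infty$, uniformly in $r$ and $\omega$. Hence, by Lemma \ref{NS}, $D^t_\omega f$ exists for every $\omega$. By \eqref{upper} and dominated convergence, $e(\cdot,f)$ is bounded and
\[
\lim_{r\to0^+}e(r,f)=\E(f)\lesssim\|f\|_{\dF}^p .
\]
On $(0,1)$ the measures $\mu_s$ are probabilities that concentrate at $0$ as $s\to t^-$. By \eqref{bdd}, the range $r\ge1$ contributes at most $C(t-s)s^{-1}\|f\|_p^p$ to \eqref{polar}. Thus $\E_s(f)\to\E(f)$.

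Now let $f\in L^p$ be arbitrary. It remains to prove
\begin{equation}\label{lower}
\|f\|_{\dF}^p\lesssim\liminf_{s\to t^-}\E_s(f)\qquad\text{and}\qquad\|f\|_{\dF}^p\lesssim\E(f),
\end{equation}
for then all the quantities in (1) are infinite when $f\notin\F$. The first estimate follows from \eqref{weak} and Lemma \ref{basic}(iv).

For the second we may assume $\E(f)<\infty$. Let $\omega$ be such that both $D^t_{\pm\omega}f$ exist. For almost every $y\in\omega^\perp$, the function $f_y(\rho)=f(y+\rho\omega)$ lies in $L^p(\R)$. Theorem \ref{T2} in dimension one and the monotonicity of $K(v,\cdot)/v$ give, for $0<u\le r$,
\[
r^{-tp}\|\Delta^t_rf_y\|_p^p\lesssim u^{-tp-1}\int_{-u}^u\|\Delta^t_\rho f_y\|_p^p\,d\rho .
\]
Integrating in $y$ and letting $u\to0$, we get
\[
r^{-tp}\|\Delta^t_{r\omega}f\|_p^p\lesssim\|D^t_\omega f\|_p^p+\|D^t_{-\omega}f\|_p^p\qquad(r>0).
\]
Therefore $\Omega(u,f)\lesssim u^{tp}\E(f)$ for all $u>0$. Now \eqref{Kf} and Lemma \ref{basic}(iv) give the second estimate in \eqref{lower}.

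(2) The condition $p>\frac n{n+t}$ means $t>n(\frac1p-1)_+$. Apply (1) and Lemma \ref{ident}.

(3) Let $c=\sum_\nu|\binom t\nu|^p$. If $f$ has compact support and $|h|$ is large, the terms of $\Delta_h^tf$ have disjoint supports, so $\|\Delta_h^tf\|_p^p=c\|f\|_p^p$. By density and \eqref{bdd}, $\|\Delta_h^tf\|_p^p\to c\|f\|_p^p$ as $|h|\to\infty$ for every $f\in L^p$. For fixed $R$ and $s<s_0$, the region $|h|\le R$ contributes at most $sR^{(s_0-s)p}\|f\|^p_{\dot W^{s_0,p},t}$, which tends to $0$. On the other hand,
\[
s\int_{|h|>R}|h|^{-n-sp}\,dh=\frac{|\Sp|}pR^{-sp}\longrightarrow\frac{|\Sp|}p .
\]
Letting $s\to0^+$ and then $R\to\infty$ proves the formula. \qed

\subsection{Proof of Theorem \ref{T3}}
(1) By \eqref{weak} and Lemma \ref{basic}(iv), $d_j(f_k)\lesssim2^{-js_k}\E_{s_k}(f_k)^{1/p}$. Thus $d_j(f_k)\to0$ as $j\to\infty$, uniformly in $k$. Bounded subsets of $\B_{2^j}$ are precompact in $L^p_{\rm loc}$, hence so is $(f_k)$.

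Put $u_k=t-s_k$, so that $u_k^{s_k-t}\to1$. By \eqref{weak} there are $g_k\in\F$ with
\[
\|f_k-g_k\|_p+u_k^t\|g_k\|_{\dF}\lesssim u_k^{s_k}\E_{s_k}(f_k)^{1/p}+u_k^{t+1}.
\]
Then $(g_k)$ is bounded in $L^p$ and $g_k\to f$ in $L^p_{\rm loc}$. Lemma \ref{basic}(ii) gives the claim.

(2) Theorem \ref{T1} and Lemma \ref{basic}(ii) show that $\overline\E\approx\E$. The upper $\Gamma$-limit is lower semicontinuous, and by Theorem \ref{T1} it is at most $\E$. So it is at most $\overline\E$.

It remains to show that $\overline\E(f)\le A$ whenever $f_k\to f$ in $L^p$ and $\E_{s_k}(f_k)\to A<\infty$. We shall find a scale at which $f_k$ is nearly band-limited and has nearly average energy. Fix a small $\delta\in(0,\varepsilon_0)$. Put $\epsilon_k=(t-s_k)p$ and $\rho_k=\delta^{1/\epsilon_k}$. By \eqref{weak},
\[
\rho_k^{-tp}K(\rho_k^t,f_k)^p\lesssim\delta^{-1}\E_{s_k}(f_k).
\]
Call $j$ \emph{bad} if $2^j\le1/\rho_k$ and $2^{jt}d_j(f_k)\ge\delta^{t+1}$. By Lemma \ref{basic}(iv), the number of bad indices is bounded independently of $k$, for $k$ large.

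For $r>0$ define $j(r)$ by $2^{j(r)}\le\delta/r<2^{j(r)+1}$. Each set $\{r\in(0,1):j(r)=j\}$ has $\mu_{s_k}$-measure at most $\epsilon_k\log2$. Moreover $\mu_{s_k}((\rho_k,\epsilon_k))=\epsilon_k^{\epsilon_k}-\delta\to1-\delta$. So, for large $k$, the set of $r\in(\rho_k,\epsilon_k)$ for which $j(r)$ is not bad has measure at least $1-2\delta$. By \eqref{polar} it contains a point $r_k$ with
\[
e(r_k,f_k)\le\frac{\E_{s_k}(f_k)}{1-2\delta}.
\]
Since $2^{j(r_k)}\le1/\rho_k$ and $j(r_k)$ is not bad, there is $P_k\in\B_{\delta/r_k}$ with $\|f_k-P_k\|_p\le2^t\delta r_k^t$. As $r_k\to0$, we have $P_k\to f$ in $L^p$. The functional $e(r,\cdot)^{\bar p/p}$ is subadditive, so Lemma \ref{NS} and \eqref{bdd} give
\[
(1-C\delta^{\bar p})\,\E(P_k)^{\bar p/p}\le e(r_k,P_k)^{\bar p/p}\le e(r_k,f_k)^{\bar p/p}+C\delta^{\bar p},
\]
with $C$ independent of $k$ and $\delta$. Letting $k\to\infty$ and then $\delta\to0$, we obtain $\overline\E(f)\le A$.

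(3) Let $p\ge1$, and let $g_k\to f$ in $L^p$ with $\E(g_k)$ bounded. Then $f\in\F$ by Lemma \ref{basic}(ii). Let $(\phi_j)$ be an approximate identity consisting of nonnegative Schwartz functions with compact spectrum. Convolution with $\phi_j$ is a contraction on $L^p$ and commutes with $D^t_\omega$. Since $\E$ is continuous on each $\B_\sigma$,
\[
\E(\phi_j*f)=\lim_k\E(\phi_j*g_k)\le\liminf_k\E(g_k).
\]
Letting $j\to\infty$ shows that $\E$ is lower semicontinuous.

Let $p<1$. We show that $\overline\E(\psi)<\E(\psi)$. The function $D^t_\omega\psi(x)$ is real and continuous in $(\omega,x)$, and
\[
D^t_\omega\psi(0)=(2\pi)^{-n}\cos\Big(\frac{\pi t}2\Big)\int|\omega\cdot\xi|^t\hat\psi(\xi)\,d\xi\ne0 .
\]
So there is a real, nonzero $\eta\in C_c^\infty$ with $|\eta|\le\frac12|D^t_\omega\psi|$ for all $\omega$. Put
\[
\lambda=4^j,\qquad\eta_j=S_j\eta,\qquad g_j=\lambda^{-t}\eta_j\cos(\lambda x_1).
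\]
Then $\eta_j\to\eta$ in the Schwartz class, hence in $L^p$. Thus $g_j\to0$ in $L^p$, and by Lemma \ref{NS} the norms $\|D^t_\omega g_j\|_p$ are bounded uniformly in $j\ge0$ and $\omega$. If $\omega_1\ne0$ and $j$ is large, taking Fourier transforms gives
\[
\lambda^{-t}D^t_\omega(e^{\pm i\lambda x_1}\eta_j)=(\pm i\omega_1)^te^{\pm i\lambda x_1}\Big(1\mp\frac{i\partial_\omega}{\lambda\omega_1}\Big)^t\eta_j .
\]
Here $\eta_j\in\B_{2^j}$ and $2^j/\lambda\to0$. By the binomial series and Bernstein's inequality,
\[
D^t_\omega g_j-|\omega_1|^t\eta\cos\Big(\lambda x_1+\frac{\pi t}2\operatorname{sgn}\omega_1\Big)\longrightarrow0\qquad\text{in }L^p .
\]
Averaging over the fast oscillation, and using dominated convergence in $\omega$, we get
\[
\lim_j\E(\psi+g_j)=\frac1{2\pi p}\int_{\Sp}\int_{\R^n}\int_0^{2\pi}\big|D^t_\omega\psi+|\omega_1|^t\eta\cos\theta\big|^p\,d\theta\,dx\,d\omega .
\]
The perturbation has mean zero in $\theta$ and does not change the sign of $D^t_\omega\psi$. Since $|\cdot|^p$ is strictly concave on each half-line, the right side is smaller than $\E(\psi)$. \qed

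\section*{Appendix A: Sharpness of the assumptions}

\emph{The condition $t>\frac1p-1$.} Let $t\notin\N$ and $0<t\le\frac1p-1$, and let $f\in L^p$ be nonzero with compact support. For all large $|h|$ we have $\|\Delta_h^tf\|_p^p=\sum_\nu|\binom t\nu|^p\|f\|_p^p=\infty$. So every Butzer seminorm of $f$ is infinite.

\emph{The condition $p>\frac n{n+t}$ in Theorem \ref{T1}(2).} Let $(p,t)$ be admissible with $t\le n(\frac1p-1)$. Then $\psi\in\F$, so $\E(\psi)<\infty$. But every $g\in\Ha^p$ satisfies $\hat g(\xi)=o(|\xi|^{n(1/p-1)})$ as $\xi\to0$ \cite[Ch.~III, \S5.4]{St}. Since $|\xi|^t\hat\psi(\xi)=|\xi|^t$ near the origin, $(-\Delta)^{t/2}\psi\notin\Ha^p$.

\emph{The condition $t\notin\N$ for $p\le1$.} Let $t=k\in\N$. Let $b$ be a box spline with $n+k-1$ directions in general position, among them $e_1,\dots,e_n$ \cite[Ch.~I]{BHR}. It is nonnegative and compactly supported, and its integer translates sum to $1$. It has bounded weak derivatives of order $k-1$, and away from finitely many hyperplanes it is locally a polynomial of degree less than $k$. For $|h|\le1$, the function $\Delta_h^kb$ is therefore $O(|h|^{k-1})$ and is supported in a set of measure $O(|h|)$. Hence
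\[
\|\Delta_h^kb\|_p^p\lesssim|h|^{(k-1)p+1}.
\]
If $p<1$, this is $o(|h|^{kp})$. By \eqref{polar}, $\E_s\to0$ on the span of the translates and dilates of $b$. This span is dense in $L^p$, so the $\Gamma$-limit vanishes identically, and the equivalence in Theorem \ref{T1}(1) fails.

If $p=1$, then $\E_s(b)$ stays bounded as $s\to k^-$, whereas $\E(b)=\infty$. Indeed, $r^{-k}\Delta^k_{r\omega}b\to0$ almost everywhere, so convergence in $L^1$ would force $\partial_\omega^kb=0$ as a distribution. This is impossible for a nonzero function with compact support.

\end{document}
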